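\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Bergman approximations on polarized manifolds]
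{Bergman approximations of harmonic maps into the space of K\"ahler metrics on polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubinstein and Zelditch showed that harmonic maps into the space of toric K\"ahler metrics are $C^2$ limits of harmonic maps into the spaces of Bergman metrics. We prove $C^{2+\alpha}$ convergence for every smooth harmonic or WZW map on every polarized manifold. In the toric case, and for WZW maps of the disc on any polarized manifold, we obtain a complete asymptotic expansion in $C^\infty$. For smooth geodesics we find the optimal universal result: convergence always holds in $C^4$, and for each $r>4$ it can fail in $C^r$, even for a real-analytic geodesic on an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the topology in which a harmonic map into the space of K\"ahler metrics is approximated by harmonic maps into the spaces of Bergman metrics. For torus-invariant metrics on a toric variety, Rubinstein and Zelditch \cite{RZ} proved convergence in $C^2$. We remove the toric hypothesis from their convergence theorem, and in their setting we replace $C^2$ convergence by a complete expansion in $C^\infty$. We also show that the two improvements cannot be had together, and we locate the exact obstruction for geodesics.

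We begin with the notation. Let $(L,h_0)$ be a positive line bundle on a compact complex manifold $M$ of dimension $m$, with curvature form $\omega\in2\pi c_1(L)$, and let
$$
\cH=\{\vp\in C^\infty(M):\omega_\vp=\omega+i\pa\bar\pa\vp>0\}.
$$
Let $\cB_k$ be the symmetric space of Hermitian inner products $H(s,s')=s'^*Hs$ on $\cV_k=H^0(M,L^k)$, with $k$ large. The two spaces are related by
$$
\Hilb_k(\vp)(s,s)=\Big(\frac k{2\pi}\Big)^m\int_M|s|^2_{h_0^k}e^{-k\vp}\frac{\omega_\vp^m}{m!},
\qquad
\FS_k(H)=\frac1k\log\sum_j|s_j|^2_{h_0^k},
$$
where $\{s_j\}$ is an $H$-orthonormal basis.

Let $N$ be a compact connected Riemannian manifold with nonempty smooth boundary. We treat two problems at once. For \emph{harmonic maps}, $\{e_a\}$ denotes a local orthonormal frame of $N$. For \emph{Wess--Zumino--Witten (WZW) maps}, $N$ is an oriented surface and $\{e_a\}$ consists of the single field $X_1-iX_2$, where $X_1,X_2$ is an oriented orthonormal frame. In both cases $\Delta_N=\sum_a(\bar e_a+\gamma_a)e_a$ with $\gamma_a=\operatorname{div}\bar e_a$. The equations for $\vp:N\to\cH$ and $H:N\to\cB_k$ are
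\begin{gather}
\Delta_N\vp=\sum_a|\bar\pa(e_a\vp)|^2_{\omega_\vp},\label{eq:map}\\
\tau(H):=-\sum_a(\bar e_a+\gamma_a)(H^{-1}e_aH)=0.\label{eq:matrix}
\end{gather}
In the WZW case, \eqref{eq:map} is the homogeneous complex Monge--Amp\`ere equation on $N\times M$.

Throughout, $\vp\in C^\infty(N\times M)$ solves \eqref{eq:map} and $\vp(y,\cdot)\in\cH$ for all $y$. By Hamilton \cite{Ha} and Donaldson \cite{D1}, \eqref{eq:matrix} has a unique smooth solution $H_k$ equal to $\Hilb_k(\vp)$ on $\pa N$. The Bergman approximations of $\vp$ are
$$
\vp_k:=\FS_k(H_k).
$$
For toric boundary data a smooth $\vp$ always exists \cite[\S3]{RZ}, and $\vp_k$ is the sequence of \cite{RZ} up to constants tending to zero. In general some regularity must be assumed, since smooth endpoints need not be joined by a $C^2$ geodesic \cite{LV}.

The study of $\vp_k$ began with Phong and Sturm \cite{PS}, for geodesics. On general polarized manifolds, uniform convergence was proved by Berndtsson \cite{B1,B2} for geodesics and by Wu \cite{W1,W2} for WZW and harmonic maps of Euclidean domains. These results allow weak solutions. Finski \cite{Fi} described the initial velocity of Bergman geodesics as a Toeplitz operator, and Deleporte and Zelditch \cite{DZ} treated the real-analytic initial value problem for short time. To our knowledge, convergence of second derivatives in the Dirichlet problem was known only under a torus symmetry. It is due to Song and Zelditch \cite{SoZ} for toric geodesics and to \cite{RZ} for toric harmonic maps, while Feng \cite{Fe} obtained a complete expansion for invariant metrics on Abelian varieties. The existence of a global expansion on a toric variety was left open in \cite{SoZ}.

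Let $\cJ$ be the linearization of \eqref{eq:map} at $\vp$, which we call the Jacobi operator, and put $|\mu|^2=\sum_a|\bar\pa\nabla^{1,0}(e_a\vp)|^2$. For non-integer $r$, $C^r$ denotes the H\"older space.

\begin{theo}\label{thm:general}
Let $(M,L)$ be any polarized manifold and $\vp:N\to\cH$ a smooth harmonic or WZW map. There is $\alpha>0$ such that
$$
\vp_k\to\vp\ \text{ in }C^{2+\alpha}(N\times M),\qquad k(\vp_k-\vp)\to\psi_0\ \text{ in }C^\alpha(N\times M).
$$
Here $\psi_0$ solves $\cJ\psi_0=\frac12|\mu|^2$, $\psi_0|_{\pa N\times M}=0$, in the sense of Lemma \ref{lem:approx}.
\end{theo}

In particular the uniform rate of convergence is exactly $1/k$, unless all the fields $\nabla^{1,0}(e_a\vp)$ are holomorphic. The next theorem covers the settings of Theorem 1.1 and Corollary 1.2 of \cite{RZ}, the latter with no symmetry assumption.

\begin{theo}\label{thm:smooth}
In Theorem \ref{thm:general}, assume one of the following:
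\begin{enumerate}
\item[(a)] $(M,L)$ is toric, and $\omega$ and $\vp$ are torus-invariant;
\item[(b)] $\vp$ is a WZW map of the disc;
\item[(c)] $\vp$ is harmonic, and $z\mapsto d_y\vp(y,z)\in T_y^*N$ is an immersion of $M$ for each $y$.
\end{enumerate}
Then there are $\psi_j\in C^\infty(N\times M)$ such that for all $r$ and $R$,
$$
\Big\|\vp_k-\vp-\sum_{0\le j<R}k^{-j-1}\psi_j\Big\|_{C^r(N\times M)}\le C_{r,R}\,k^{-R-1}.
$$
\end{theo}

One might expect $C^\infty$ convergence whenever $\vp$ is smooth. This is false already for $N=[0,1]$, for a dynamical reason. Given a smooth geodesic, let $\Phi_s$ be the flow of the Hamiltonian field $Y$ defined by $\iota_Y\omega_{\vp(0)}=-\frac12d\dot\vp(0)$, and set
$$
\lambda=\limsup_{|s|\to\infty}\frac1{|s|}\log\sup_M\|d\Phi_s\|,\qquad \nu=\frac\pi\lambda\in(0,\infty].
$$

\begin{theo}\label{thm:geod}
Every smooth geodesic $\vp:[0,1]\to\cH$ has $\nu>2$. For all $0\le r<\nu$,
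$$
\vp_k\to\vp\ \text{ in }C^{r+2}([0,1]\times M),\qquad k(\vp_k-\vp)\to\psi_0\ \text{ in }C^r([0,1]\times M).
$$
In particular $\vp_k\to\vp$ in $C^4$, and $\|\vp_k-\vp\|_{C^2}=O(1/k)$.
\end{theo}

\begin{theo}\label{thm:sharp}
For every non-integer $\nu>2$ there is a real-analytic geodesic on the square elliptic curve, with $\pi/\lambda=\nu$, such that $\vp_k(\frac12,\cdot)$ is unbounded in $C^r(M)$ for every $r>\nu+2$.
\end{theo}

Thus $C^r$ convergence holds for all smooth geodesics if and only if $r\le4$. When $\dim N\ge2$ we do not determine the best exponent valid for all maps. Theorem \ref{thm:general}, and the example pulled back to $[0,1]\times S^{\dim N-1}$, place it between $2$ and $4$.

The proofs do not use the lattice sums of \cite{SoZ,RZ}. We correct $\Hilb_k(\vp)$ order by order to an approximate solution of \eqref{eq:matrix}, in the spirit of Donaldson's construction of balanced metrics \cite{D2}. We then compare it with $H_k$ by a maximum principle, as was done at leading order in \cite{B1,B2,W1,Fi}. Each correction solves a Dirichlet problem for the degenerate elliptic operator $\cJ$, and the regularity of that problem governs the convergence. To pass from uniform estimates to derivatives we use elliptic estimates at scale $k^{-1/2}$ whose constants do not depend on $\dim\cV_k$. Related losses of regularity along the leaves of the Monge--Amp\`ere foliation occur in the perturbation theory of geodesics \cite{CFH,Hu}.

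\section{Background results}

Write $\omega_{\vp(y)}=ig_{j\bar p}\,dz^j\wedge d\bar z^p$ and $\ell=\log\det(g_{j\bar p})$. Subscripts $j,\bar p$ on functions denote derivatives. Put $G_k=\Hilb_k(\vp):N\to\cB_k$. Operator norms and adjoints on $\cV_k$ refer to $G_k(y)$ unless stated otherwise.

For a function $f$, let $T(f)$ be the Toeplitz operator: multiplication by $f$ followed by orthogonal projection to $\cV_k$. Thus $\|T(f)\|\le\sup|f|$, $T(f)^*=T(\bar f)$, and $T(f)\ge\inf f$ for real $f$. For an endomorphism $Q$ and a $G_k$-orthonormal basis, put
$$
\cK(Q)=e^{-k\vp}\sum_j\langle Qs_j,s_j\rangle_{h_0^k}.
$$

\begin{lem}\label{lem:toep}
There are bidifferential operators $B_j$ on $M$, of order at most $j$ in each argument, and differential operators $P_j$ of order at most $2j$, with $P_0=1$, such that
\begin{gather}
\Big\|T(f)T(h)-\sum_{j<J}k^{-j}T(B_j(f,h))\Big\|\le C_Jk^{-J}\sum_{n=0}^{2J}\|f\|_{C^n}\|h\|_{C^{2J-n}},\label{eq:prod}\\
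\Big\|\cK(T(f))-\sum_{j<J}k^{-j}P_jf\Big\|_{C^0}\le C_Jk^{-J}\|f\|_{C^{2J}}.\label{eq:berezin}
\end{gather}
Their coefficients are universal expressions in the metric, and the constants are uniform in $y\in N$. At the centre of K\"ahler normal coordinates, with repeated indices summed,
\begin{equation}\label{eq:B}
B_0=fh,\qquad B_1=-f_jh_{\bar j},\qquad B_2=\tfrac12f_{jp}h_{\bar j\bar p}-\ell_{j\bar p}f_ph_{\bar j}.
\end{equation}
\end{lem}

The estimate \eqref{eq:prod} is due to Charles \cite[\S1]{Ch}. The bound on the order of $B_j$ holds because the product $f\star h=\sum k^{-j}B_j(f,h)$ has separation of variables \cite{KS,K}. For \eqref{eq:B} and the expansion \eqref{eq:berezin} see \cite{KS,MM}. The remainder in \eqref{eq:berezin} follows by replacing $f$ with its Taylor polynomial of degree $2J-1$ and using the decay of the Bergman kernel at scale $k^{-1/2}$; compare \cite{BMMP}.

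We use the interpolation inequalities for H\"older norms, and the usual smoothing operators $S_\rho$, $\rho\ge1$, on $M$ or $N\times M$. They satisfy
\begin{equation}\label{eq:smoothing}
\|S_\rho f\|_{C^r}\le C\rho^{(r-\sigma)_+}\|f\|_{C^\sigma},\qquad
\|S_\rho f-f\|_{C^r}\le C\rho^{r-\sigma}\|f\|_{C^\sigma}\quad(r\le\sigma).
\end{equation}
After subtracting an extension of the boundary values of $S_\rho f$, the same bounds hold for $f$ vanishing on $\pa N\times M$, and this vanishing is preserved. We always smooth such $f$ in this way.

To treat both problems together, we attach a complex manifold $\widetilde U$ to each coordinate patch $U\subset N$. In the WZW case $\widetilde U=U$. In the harmonic case $\widetilde U=U+i\R^{\dim N}$, with coordinates $y+i\eta$. Functions on $U$ are then regarded as independent of $\eta$, and $e_a=\sum e_a^j\pa_{y^j}$ is replaced by $\sum e_a^j(\pa_{y^j}-i\pa_{\eta^j})$. The equations are unchanged. In both cases $\{e_a\}$ is a frame of $T^{1,0}\widetilde U$, and $\sum\bar e_ae_a$ has real elliptic principal part.

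The following comparison principle is standard; see \cite{CS,D1}. Let $\beta$ solve $\Delta_N\beta=-1$, $\beta|_{\pa N}=0$. Note that $\tau(G)$ is $G$-selfadjoint, since $G\tau(G)=-\Delta_NG+\sum(e_aG)^*G^{-1}e_aG$.

\begin{lem}\label{lem:comp}
Let $G,H:N\to\cB_k$ be smooth and equal on $\pa N$. If $\tau(H)=0$ and $\|\tau(G)\|_G\le\ep$, then $e^{-\ep\beta}G\le H\le e^{\ep\beta}G$.
\end{lem}

\begin{proof}
We have $\tau(e^{c\beta}G)=\tau(G)+c$. So it suffices to show that $G'\le G''$ whenever the two agree on $\pa N$ and $\tau(G')\le0\le\tau(G'')$, with one inequality strict. If this fails, multiply $G''$ by a constant greater than one so that $G''-G'\ge0$ and $(G''-G')(y_0)s_0=0$ for an interior point $y_0$ and some $s_0\ne0$. For holomorphic $s:\widetilde U\to\cV_k$ and any $G$,
$$
\sum_a(\bar e_a+\gamma_a)e_a(s^*Gs)=\sum_a|e_as+G^{-1}(e_aG)s|_G^2-s^*G\tau(G)s+s^*G\sum_a(\bar e_a+\gamma_a)e_as .
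$$
Choose $s$ with $s=s_0$ and $e_as=-G''^{-1}(e_aG'')s_0$ at $y_0$, and subtract the identity for $G'$ from that for $G''$. At $y_0$ the last terms cancel and the right side is negative. This is impossible at a minimum of $s^*(G''-G')s$.
\end{proof}

\section{The Jacobi operator and its Dirichlet problem}

A vector field on $N\times M$ is \emph{vertical} if it is tangent to $M$. Put
$$
v_a=g^{j\bar p}(e_a\vp)_{\bar p}\,\pa_j,\qquad Z_a=e_a-v_a .
$$
We call $Z_a,\bar Z_a$ the \emph{horizontal} fields. The bracket of a horizontal and a vertical field is vertical. Linearizing \eqref{eq:map} gives the real operator
$$
\cJ w=\Delta_Nw-\sum_a\big(v_a^j\,\bar e_aw_j+\bar v_a^p\,e_aw_{\bar p}-v_a^j\bar v_a^p\,w_{j\bar p}\big).
$$
For Monge--Amp\`ere foliations, the last identity below goes back to Bedford and Burns \cite{BB}.

\begin{lem}\label{lem:J}
One has $\sum_a(\bar Z_a+\gamma_a)v_a^j=0$, $\ \cJ=\sum_a(\bar Z_a+\gamma_a)Z_a$, and $\cJ\ell=|\mu|^2$.
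\end{lem}

\begin{proof}
Work at the centre of normal coordinates for $\omega_{\vp(y)}$. Write $f=e_a\vp$, and suppress the index $a$ and the sum over it. Since $\bar eg^{j\bar p}=-\bar f_{p\bar j}$,
$$
(\bar Z+\gamma)v^j=(\Delta_N\vp)_{\bar j}-\bar f_{p\bar j}f_{\bar p}-\bar f_pf_{\bar p\bar j}=\pa_{\bar j}\big(\Delta_N\vp-|\bar\pa f|^2\big)=0 .
$$
Expanding $(\bar Z+\gamma)Z$ now gives $\cJ$. Next apply $\pa_p\pa_{\bar p}$ to \eqref{eq:map}. Using $e\ell=g^{j\bar p}f_{j\bar p}$, we get
$$
\Delta_N\ell+\sum|f_{p\bar j}|^2=\sum|f_{\bar j\bar p}|^2+\sum|f_{p\bar j}|^2+v^j\bar e\ell_j+\bar v^pe\ell_{\bar p}-v^j\bar v^p\ell_{j\bar p}.
$$
This is the last identity.
\end{proof}

Thus $\cJ$ is degenerate elliptic, the boundary is noncharacteristic, and $\cJ=\Delta_N$ on functions of $y$. With $\beta$ as a barrier, the maximum principle gives
\begin{equation}\label{eq:max}
\|w\|_{C^0}\le C\|\cJ w\|_{C^0}\qquad\text{for }w\in C^2,\ w|_{\pa N\times M}=0 .
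\end{equation}

\begin{lem}\label{lem:approx}
For real $F\in C^\infty(N\times M)$ there are $\theta<1$, $C>1$ and real $w^{(p)}\in C^3$, $p\ge1$, vanishing on $\pa N\times M$, with
$$
\|w^{(p)}\|_{C^3}\le C^p,\qquad\|\cJ w^{(p)}-F\|_{C^0}\le C\theta^p.
$$
They converge uniformly, at rate $O(\theta^p)$, to a H\"older continuous function $\cG F$.
\end{lem}

By \eqref{eq:max} the limit does not depend on the choice of the $w^{(p)}$. It satisfies $\cJ\cG F=F$ as a distribution. We define $\psi_0=\cG(\frac12|\mu|^2)$.

\begin{proof}
Fix $n_0$ so that the Sobolev space $W^{n_0,2}$ embeds in $C^3$. We first show, by elliptic regularization as in \cite{KN}, that for large $\Lambda$ the Dirichlet resolvent $\mathcal R=(\Lambda-\cJ)^{-1}$ is bounded on $W^{n_0,2}$.

For $0<\ep\le1$ write $\cJ_\ep=\cJ+\ep\Delta_M=\sum_{j\ge1}X_j^2+X_0$, with finitely many real vector fields bounded in $C^\infty$ uniformly in $\ep$. Fix finitely many generators of the vector fields tangent to the boundary, and let $W$ denote words in them. As the boundary is noncharacteristic, every vector field is a combination of these generators and the $X_j$, $j\ge1$, uniformly in $\ep$. Hence, for $|W|\le n$, the commutator $[W,\cJ_\ep]$ is a combination of terms $W'$ and $X_jW'$ with $|W'|\le n$, and terms $X_jX_pW''$ with $|W''|<n$.

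Let $(\Lambda-\cJ_\ep)u=F$ with $u=0$ on the boundary. Put
$$
a_n^2=\sum_{|W|\le n}\|Wu\|_{L^2}^2,\qquad b_n^2=\sum_{|W|\le n,\ j\ge1}\|X_jWu\|_{L^2}^2,\qquad b_{-1}=0.
$$
Apply $W$ to the equation and pair with $Wu$, which vanishes on the boundary. One integration by parts gives
$$
\Lambda a_n^2+b_n^2\le C_n\big(\|F\|_{W^{n,2}}\,a_n+a_n^2+a_nb_n+b_nb_{n-1}\big).
$$
For $\Lambda$ large, induction yields $a_n+b_n\le C\|F\|_{W^{n,2}}$ for $n\le n_0$. The equation expresses the second normal derivative through terms with at most one normal derivative. Induction on the number of normal derivatives then gives $\|u\|_{W^{n_0,2}}\le C\|F\|_{W^{n_0,2}}$. Letting $\ep\to0$ and using density we obtain $\mathcal R$; uniqueness follows from the maximum principle.

Let $(\Lambda-\Delta_N)\beta_\Lambda=\Lambda$ with $\beta_\Lambda|_{\pa N}=0$. The strong maximum principle on $N$ gives $\theta:=\max\beta_\Lambda<1$, and comparison gives $\|\Lambda\mathcal RF\|_{C^0}\le\theta\|F\|_{C^0}$. Set $w^{(p)}=-\sum_{j<p}(\Lambda\mathcal R)^j\mathcal RF$. Then $\cJ w^{(p)}=F-(\Lambda\mathcal R)^pF$, and both bounds follow. The differences $w^{(p+1)}-w^{(p)}$ are $O(\theta^p)$ in $C^0$ and $O(C^p)$ in $C^3$, so they are summable in $C^\sigma$ for small $\sigma>0$.
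\end{proof}

\begin{lem}\label{lem:solvable}
In each case of Theorem \ref{thm:smooth}, $\cG F$ is smooth for smooth $F$. In case {\rm(a)} we assume $F$ invariant, and then $\cG F$ is invariant.
\end{lem}

\begin{proof}
(a) Let $x(y,\cdot):M\to P$ be the moment map of $\omega_{\vp(y)}$. In logarithmic coordinates on the open orbit, its components are the $\pa_{\bar p}$ derivatives of the invariant local potential. So $Z_ax=0$, and $\bar Z_ax=0$ since $x$ is real. The smooth invariant functions are exactly those of the form $f(y,x(y,z))$ with $f\in C^\infty(N\times P)$, by \cite{Sc} applied in the chart at each vertex. On such functions $\cJ$ acts as $f\mapsto\Delta_Nf$. This is the infinitesimal form of the Legendre linearization of \cite{RZ}. Now solve the Dirichlet problem on $N$ with $x$ as a parameter.

(b) Take $e=2\pa_\zeta$, so that $\gamma=0$. Lemma \ref{lem:J} gives $[Z,\bar Z]=0$. Hence $Z,\bar Z$ define a flat connection on $N\times M\to N$, which is trivial because $N$ is a disc. In the resulting trivialization $\cJ=\Delta_N$.

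(c) The field $\im Z_a$ is the Hamiltonian field of $-\frac12e_a\vp$. By hypothesis these fields span $TM$, so $\cJ$ is elliptic.
\end{proof}

For the rest of this section $N=[0,1]$ and $e=\pa_t$. Write $Z=V+iY$, so that
\begin{equation}\label{eq:VY}
V=\pa_t-\tfrac12(v+\bar v),\qquad Y=\tfrac i2(v-\bar v),\qquad\iota_Y\omega_\vp=-\tfrac12d_M\dot\vp .
\end{equation}
Both flows preserve the fibrewise symplectic forms. By Lemma \ref{lem:J}, $[V,Y]=0$ and $\cJ=V^2+Y^2$. We trivialize $[0,1]\times M$ by the flow of $V$. Then $V=\pa_t$, the field $Y$ is independent of $t$ with flow $\Phi_s$, and $\cJ$ is the flat Laplacian on each strip $(t,s)\mapsto(t,\Phi_sx)$. Therefore
\begin{equation}\label{eq:green}
\cG F(t,x)=-\int_\R\int_0^1\Gamma(t,t',s)F(t',\Phi_sx)\,dt'ds,
\end{equation}
where $\Gamma=\sum_{n\ge1}(n\pi)^{-1}e^{-n\pi|s|}\sin n\pi t\,\sin n\pi t'\ge0$ is the Green function of the strip. It satisfies $\int_0^1\Gamma\,dt'\le e^{-\pi|s|}$. We use \eqref{eq:green} to define $\cG F$ for continuous $F$.

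\begin{prop}\label{prop:lyap}
Every smooth geodesic has $\lambda<\pi/2$.
\end{prop}

\begin{proof}
Fix $x\in M$. Using the flows, pull back the complex structure and the metric at $(t,\Phi_sx)$ to the symplectic vector space $T_xM$. Call the metric $g_{t,s}$. By compactness $|\pa_tg_{t,s}|\le C_0\,g_{t,s}$, with $C_0$ independent of $x$ and $s$. Since $[Z,\pa_j]$ is vertical of type $(1,0)$, the subspace $T^{1,0}_{t,s}\subset T_xM\otimes\C$ depends holomorphically on $t+is$.

Given a $g_{0,0}$-unit vector $\xi$, choose $g_{0,0}$-orthonormal Darboux coordinates $(q,p)$ with $\xi=\pa_{p_1}$. With a suitable sign of $q$ we have $T^{1,0}_{t,s}=\{p=\Omega q\}$, where $\Omega$ is a holomorphic symmetric matrix, $\im\Omega>0$, and $\Omega(0)=iI$. The restriction of $g_{t,s}$ to $\{q=0\}$ has matrix $(\im\Omega)^{-1}$. So for each real unit vector $c$, the function $h=c^T(\im\Omega)c$ is positive and harmonic on the strip, with $|h_t|\le C_0h$ and $h(0,0)=1$.

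Choose $0<\kappa<\pi$ with $\kappa\tan(\kappa/2)\ge C_0$. Put $\chi(t)=\cos\kappa(t-\frac12)$ and $f(s)=\int_0^1h\chi\,dt$. Then
$$
f''=\kappa^2f+\big[h\chi'-h_t\chi\big]_{t=0}^{t=1}\le\kappa^2f .
$$
Thus $(f'/f)'\le\kappa^2-(f'/f)^2$ on $\R$. This forces $|f'/f|\le\kappa$, since otherwise $f'/f$ would blow up in finite forward or backward time. It follows that $\im\Omega(is)\ge e^{-2C_0-\kappa|s|}I$, and so $|d\Phi_s\xi|^2\le e^{2C_0+\kappa|s|}$. Hence $\lambda\le\kappa/2$.
\end{proof}

For non-integer $\sigma>0$, let $\cX^\sigma$ consist of the functions $f$ all of whose derivatives $V^jY^pf$ are continuous and bounded in $C^\sigma(M)$ uniformly in $t$. This is an algebra contained in $C^\sigma([0,1]\times M)$. For $\sigma>1$, vertical fields map it to $\cX^{\sigma-1}$.

\begin{lem}\label{lem:X}
{\rm(i)} If $\sigma<\nu$, then $\cG\cX^\sigma\subset\cX^\sigma$.

{\rm(ii)} Each $f\in\cX^\sigma$ has smooth approximations $f^\rho$, $\rho\ge1$, vanishing at $t=0,1$ if $f$ does, with the following property. If $W$ is a word in horizontal and vertical fields with $n$ vertical letters, then
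$$
\|Wf^\rho\|_{C^0}\le C\rho^{(n-\sigma)_+},\qquad\text{and}\qquad\|W(f^\rho-f)\|_{C^0}\le C\rho^{n-\sigma}\ \text{ if }n<\sigma.
$$
\end{lem}

\begin{proof}
(i) Choose $\lambda'>\lambda$ with $\lambda'\sigma<\pi$, and $s_0>0$ with $\|d\Phi_{\pm s_0}\|\le e^{\lambda's_0}$. The chain rule gives
$$
\|\nabla^n(f\circ\Phi_{\pm s_0})\|_{C^0}\le e^{n\lambda's_0}\|\nabla^nf\|_{C^0}+C\|f\|_{C^{n-1}}.
$$
Iteration and induction on $n$ yield $\|f\circ\Phi_s\|_{C^n}\le Ce^{n\lambda'|s|}\|f\|_{C^n}$. By interpolation this also holds with $\sigma$ in place of $n$. So \eqref{eq:green} is bounded in $C^\sigma(M)$. The identities $Y\cG F=\cG YF$ and $V^2\cG F=F-\cG Y^2F$ control the derivatives of even order in $V$. Interpolation in $t$ controls the others.

(ii) For $\chi\in C_c^\infty(\R)$ and an operator $S$ on $M$, put
$$
S^\chi f=\int\chi(s)\,\big(S(f\circ\Phi_s)\big)\circ\Phi_{-s}\,ds .
$$
Then $VS^\chi=S^\chi V$, and integration by parts gives $YS^\chi=S^\chi Y+S^{\chi'}$. Take $\int\chi=1$ and $f^\rho=S_\rho^\chi f$, so that $f^\rho-f=(S_\rho-1)^\chi f$. Commute the horizontal letters of $W$ to the right and apply \eqref{eq:smoothing}.
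\end{proof}

\section{The approximating sequence}

We return to general $N$. Write $H_k=G_kQ_k^{-1}$. Then $Q_k$ is positive selfadjoint, $Q_k=I$ on $\pa N$, and
$$
u_k:=k(\vp_k-\vp)=\log\cK(Q_k).
$$
Differentiating $\Hilb_k$ gives $A_a:=-G_k^{-1}e_aG_k=T(b_a)$, where $b_a=ke_a\vp-e_a\ell$. The Chern connection $\nabla$ of $G_k$ over $\widetilde U$ acts on endomorphisms by $D_aQ=e_aQ-[A_a,Q]$ and $\bar D_aQ=\bar e_aQ$. Put $\cL=\sum(\bar D_a+\gamma_a)D_a$. For $H=G_kQ^{-1}$ we have $H^{-1}e_aH=-A_a-(D_aQ)Q^{-1}$, and so
\begin{equation}\label{eq:E}
\cE(Q):=\tau(H)Q=\tau(G_k)Q+\cL Q-\sum_a(D_aQ)Q^{-1}\bar D_aQ .
\end{equation}
The operator $\cE(Q)$ is selfadjoint, and $\cE(Q_k)=0$.

We shall approximate $Q_k$ by $T(e^w)$. If $w$ is real and vanishes on $\pa N\times M$, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:sandwich}
e^{-C\ep}\,T(e^w)\le Q_k\le e^{C\ep}\,T(e^w),\qquad\ep=\sup_N\|\cE(T(e^w))\|,
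\end{equation}
where $C$ depends only on $N$ and $\sup|w|$. In particular $|u_k-\log\cK(T(e^w))|\le C\ep$.

For $0\le\delta<\frac12$, let $\cS_\delta$ be the class of $k$-dependent functions with $\|w\|_{C^n(N\times M)}\le C_nk^{\delta n}$ for all $n$. Consider expressions that are locally sums, with smooth coefficients, of products $(W_1w)\cdots(W_pw)$, where the $W_j$ are words in horizontal and vertical fields. Such an expression has \emph{weight} at most $n$ if each product contains at most $n$ vertical letters and at most two horizontal letters in total.

\begin{lem}\label{lem:symbol}
There are real expressions $E_j,K_j$ of weight at most $2j$, independent of $k$, with
$$
E_0(w)=\cJ w-\tfrac12|\mu|^2,\qquad K_0(w)=w,
$$
such that for real $w\in\cS_\delta$, any $R$, and all sufficiently large $J$,
\begin{align*}
\cE(T(e^w))&=T\Big(e^w\sum_{j<J}k^{-j}E_j(w)\Big)+O(k^{-R}),\\
\log\cK(T(e^w))&=\sum_{j<J}k^{-j}K_j(w)+O(k^{-R}).
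\end{align*}
Moreover, if $f$ is smooth and independent of $k$, all covariant derivatives of $T(f)$ are $O(1)$. This last statement does not require \eqref{eq:map}.
\end{lem}

\begin{proof}
Differentiating the integral that defines $G_kT(f)$ gives the exact formulas
\begin{equation}\label{eq:DT}
\begin{aligned}
D_aT(f)&=T(e_af-b_af)+T(f)T(b_a),\\
\bar D_aT(f)&=T(\bar e_af-\bar b_af)+T(\bar b_a)T(f).
\end{aligned}
\end{equation}
For symbols in $\cS_\delta$ the remainder in \eqref{eq:prod} is $O(k^{-(1-2\delta)J})$, so products are computed to any order by $\star$. These expansions may be differentiated covariantly. Indeed, by \eqref{eq:DT} the $n$-th covariant derivatives of the remainder are $O(k^n)$ for every $J$, and we can interpolate along coordinate lines in a parallel unitary frame.

By \eqref{eq:B} and \eqref{eq:DT}, $D_a$ therefore acts on symbols as
$$
f\mapsto Z_af+\sum_{j\ge1}k^{-j}\big(B_{j+1}(f,e_a\vp)-B_j(f,e_a\ell)\big).
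$$
The $j$-th term is a vertical operator of order at most $j+1\le2j$. The same holds for $\bar D_a$, with leading term $\bar Z_a$. This proves the last statement of the lemma.

Next, $\tau(G_k)=\sum(\bar D_a+\gamma_a)T(b_a)$ has symbol
$$
k\Delta_N\vp-\Delta_N\ell+\sum_a\sum_{j\ge1}k^{-j}B_j(\bar b_a,b_a).
$$
The coefficient of $k$ vanishes by \eqref{eq:map}. By \eqref{eq:B} and Lemma \ref{lem:J}, the constant term is
$$
-\Delta_N\ell+\sum_a\big(B_2(\bar e_a\vp,e_a\vp)-B_1(\bar e_a\ell,e_a\vp)-B_1(\bar e_a\vp,e_a\ell)\big)
=\tfrac12|\mu|^2-\cJ\ell=-\tfrac12|\mu|^2 .
$$

The operator $T(e^w)^{-1}$ is bounded. Hence it has symbol $\sum k^{-j}I_j$, where $I_0=e^{-w}$ and $I_j=-e^{-w}\sum_{p=1}^jB_p(e^w,I_{j-p})$. Each $e^wI_j$ involves only vertical derivatives and has weight at most $2j$.

Substituting in \eqref{eq:E} gives the first expansion, with the stated weights. Its leading symbol is
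$$
-\tfrac12|\mu|^2e^w+\cJ e^w-e^w\sum_a|Z_aw|^2=e^wE_0(w).
$$
As $\cE(T(e^w))$ is selfadjoint, we may replace each $E_j$ by its real part. The second expansion is the logarithm of \eqref{eq:berezin}.
\end{proof}

The next estimate will convert uniform asymptotics into convergence of derivatives.

\begin{prop}\label{prop:apriori}
For every $n$, $\ \|u_k\|_{C^n(N\times M)}\le C_nk^{n/2}$.
\end{prop}

\begin{proof}
For an endomorphism-valued function $E$ on $N$, put $|E|_n=\sum_{j\le n}k^{-j/2}\sup\|\nabla^jE\|$, using a fixed finite cover by patches.

\emph{Step 1: a linear estimate.} We claim that if $E|_{\pa N}=0$ and $0<\theta\le1$, then
\begin{equation}\label{eq:linear}
|E|_{n+1}\le\theta k^{-1}|\cL E|_n+C_{n,\theta}|E|_0,\qquad C_{0,\theta}=C/\theta,
\end{equation}
with constants independent of $k$.

By Lemma \ref{lem:symbol} applied to $A_a=T(b_a)$, the curvature $\mathcal F$ of $\nabla$ and all its covariant derivatives are $O(k)$. Take a ball in $\widetilde U$ of radius comparable to $k^{-1/2}$, or a half-ball centred on the flattened boundary, and rescale it to unit size. The rescaled curvature and its covariant derivatives are bounded. In the unitary radial gauge the connection matrices are $\int_0^1t\,x^p\mathcal F_{pj}(tx)\,dt$. By induction they are bounded in operator norm together with all their derivatives.

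In this gauge $k^{-1}\cL=\cL_0+\cL_1$. Here $\cL_0$ is a scalar, real, uniformly elliptic operator, and $\cL_1$ has first order with coefficients bounded in every $C^n$. For a scalar function $f$, vanishing on the flat boundary if there is one, we have
$$
\|f\|_{C^{n+1}(B_{1/2})}\le\theta\|\cL_0f\|_{C^n(B_1)}+C_{n,\theta}\|f\|_{C^0(B_1)}.
$$
For $n\ge1$ this is the Schauder estimate combined with interpolation. For $n=0$ it is the gradient estimate on balls of radius comparable to $\theta$, which gives $C_{0,\theta}=C/\theta$. Apply it to $f=\langle Es,s'\rangle$ for constant unit vectors $s,s'$, and take the supremum over $s,s'$ and over all balls. The term coming from $\cL_1$ is at most $C\theta|E|_{n+1}$ and is absorbed for small $\theta$. After rescaling $\theta$, this proves \eqref{eq:linear}.

\emph{Step 2: bounds for $Q_k$.} Lemma \ref{lem:symbol} with $w=0$ shows $\tau(G_k)=O(1)$. So $C^{-1}\le Q_k\le C$ by \eqref{eq:sandwich}. Given $\ep\in(0,1)$, Lemma \ref{lem:approx} and smoothing provide a smooth real $w$, independent of $k$ and zero on the boundary, with $|E_0(w)|\le\ep$ and $|w|\le C$. Put $E=Q_k-T(e^w)$. For $k$ large, \eqref{eq:sandwich}, Lemma \ref{lem:symbol} and the equation $\cE(Q_k)=0$ give
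$$
|E|_0\le C\ep,\qquad k^{-1}|\cL E|_0\le C(1+|E|_1^2),
$$
with $C\ge1$ independent of $\ep$. If $|E|_1\ge1$, then \eqref{eq:linear} with $\theta=1/(4C|E|_1)$ gives $|E|_1\le\frac12|E|_1+C'\ep|E|_1$. This is false once $\ep$ is fixed small enough. Hence $|Q_k|_1\le C$.

If $|Q_k|_n$ is bounded for some $n\ge1$, differentiating the equation gives $k^{-1}|\cL E|_n\le C_n(1+|E|_{n+1})$. Then \eqref{eq:linear} with $\theta$ small bounds $|E|_{n+1}$. So $|Q_k|_n\le C_n$ for all $n$.

\emph{Step 3: evaluation.} The evaluation map $\mathrm{ev}$ is a holomorphic section of $\cV_k^*\otimes L^k$ over $\widetilde U\times M$. For the metric induced by $G_k$ and $h_0^ke^{-k\vp}$ we have $|\mathrm{ev}|^2=\cK(I)=1+O(1/k)$. The curvature of this bundle and its covariant derivatives are $O(k)$. These facts do not use \eqref{eq:map}, so they persist when $\vp$ is extended smoothly a little beyond $\pa N$.

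Interior estimates for $\bar\pa$, applied to scalar components in the rescaled radial gauge, now give $|\nabla^n\mathrm{ev}|\le C_nk^{n/2}$. Since $\cK(Q_k)=\langle\mathrm{ev}\circ Q_k,\mathrm{ev}\rangle$, the Leibniz rule yields $\|\cK(Q_k)\|_{C^n}\le C_nk^{n/2}$. Finally $\cK(Q_k)\ge C^{-1}$, so its logarithm obeys the same bounds.
\end{proof}

\section{Proof of Theorems \ref{thm:general}, \ref{thm:smooth} and \ref{thm:geod}}

\begin{lem}\label{lem:upgrade}
Let $\sigma>0$ be a non-integer. Suppose that $\psi_j\in C^{\sigma-2j}(N\times M)$ and
\begin{equation}\label{eq:C0}
\Big\|u_k-\sum_{0\le2j<\sigma}k^{-j}\psi_j\Big\|_{C^0}\le Ck^{-\sigma/2}.
\end{equation}
Then $u_k\to\psi_0$ in $C^r$ and $\vp_k\to\vp$ in $C^{r+2}$, for all $0\le r<\sigma$.
\end{lem}

\begin{proof}
Put $\tilde u_k=\sum k^{-j}S_{\sqrt k}\,\psi_j$. By \eqref{eq:smoothing}, $\tilde u_k\to\psi_0$ in $C^r$ and $\tilde u_k/k\to0$ in $C^{r+2}$. The difference $u_k-\tilde u_k$ is $O(k^{-\sigma/2})$ in $C^0$. By Proposition \ref{prop:apriori} it is $O(k^{n/2})$ in every $C^n$. Interpolating with $n$ large gives $\|u_k-\tilde u_k\|_{C^{r'}}=O(k^{(r'-\sigma)/2+\ep})$ for all $r'\ge0$ and $\ep>0$. Take $r'=r$ and $r'=r+2$.
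\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma \ref{lem:approx} to $F=\frac12|\mu|^2$. Let $p$ be the largest integer with $C^p\le k^{1/16}$, and put $w=S_\rho w^{(p)}$ with $\rho=k^{1/8}$. The $w^{(p)}$ are uniformly bounded, so $w\in\cS_{1/8}$. Also $\|w-w^{(p)}\|_{C^2}=O(k^{-1/16})$. Hence $E_0(w)$ and $w-\psi_0$ are $O(k^{-c})$ for some $c\in(0,\frac12)$. For $j\ge1$, the terms $k^{-j}E_j(w)$ and $k^{-j}K_j(w)$ are $O(k^{-j+(2j+2)/8})=O(k^{-1/2})$.

Lemma \ref{lem:symbol} and \eqref{eq:sandwich} now give $u_k=\psi_0+O(k^{-c})$ uniformly. As $\psi_0$ is H\"older continuous, \eqref{eq:C0} holds for small $\sigma$, and Lemma \ref{lem:upgrade} applies.
\end{proof}

For the other two theorems, insert a formal series $w=\sum k^{-p}w_p$ in Lemma \ref{lem:symbol}. Give a factor $Ww_p$ the weight $2p$ plus the number of vertical letters of $W$. Then
\begin{equation}\label{eq:formal}
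\sum_jk^{-j}E_j(w)=\sum_jk^{-j}(\cJ w_j-F_j),\qquad\sum_jk^{-j}K_j(w)=\sum_jk^{-j}\psi_j .
\end{equation}
Here $F_0=\frac12|\mu|^2$ and $\psi_0=w_0$. The expression $F_j$ involves only $w_0,\dots,w_{j-1}$, and $\psi_j$ involves only $w_0,\dots,w_j$. Both have total weight at most $2j$. We solve recursively by $w_j=\cG F_j$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Lemma \ref{lem:solvable} all $w_j$ and $\psi_j$ are smooth. In case (a) the $F_j$ are invariant, because every operator used to form them commutes with the torus action. Take $w=\sum_{j<R}k^{-j}w_j\in\cS_0$. Then $\cE(T(e^w))=O(k^{-R})$, so \eqref{eq:sandwich} gives $u_k=\sum_{j<R}k^{-j}\psi_j+O(k^{-R})$ in $C^0$, for every $R$. By Proposition \ref{prop:apriori} the remainder is $O(k^n)$ in $C^{2n}$. Hence it is $O(k^{(n-R)/2})$ in $C^n$. Since $R$ is arbitrary, the expansion holds in every $C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geod}]
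Proposition \ref{prop:lyap} gives $\nu>2$. It remains to prove \eqref{eq:C0} for each non-integer $\sigma\in(0,\nu)$. Choose $\sigma'\in(\sigma,\nu)$ with the same integer part as $\sigma$. Put $\delta=\sigma/(2\sigma')<\frac12$ and $\rho=k^\delta$.

By induction, using the weight bound and Lemma \ref{lem:X}(i), the functions $F_j,w_j,\psi_j$ lie in $\cX^{\sigma'-2j}$ whenever $2j<\sigma'$. Set
$$
w=\sum_{2j<\sigma'}k^{-j}w_j^\rho\in\cS_\delta .
$$
By Lemma \ref{lem:X}(ii), a factor $Ww_p^\rho$ of weight $n$ is $O(\rho^{(n-\sigma')_+})$. If $n<\sigma'$, it differs from $Ww_p$ by $O(\rho^{n-\sigma'})$.

Consider the coefficient of $k^{-j}$ in either series of \eqref{eq:formal}, formed with the smoothed functions. If $2j<\sigma'$, it differs from its unsmoothed value, which is $0$ or $\psi_j$, by $O(\rho^{2j-\sigma'})$. If $2j>\sigma'$, it is itself $O(\rho^{2j-\sigma'})$, because $\sum(n_p-\sigma')_+\le(\sum n_p-\sigma')_+$. In both cases
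$$
k^{-j}\rho^{2j-\sigma'}\le\rho^{-\sigma'}=k^{-\sigma/2}.
$$
Lemma \ref{lem:symbol} and \eqref{eq:sandwich} therefore give \eqref{eq:C0}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Let $M=\C/2\pi\Z[i]$, with $z=x+iy$ and $\omega=\frac1{2\pi}dx\wedge dy$, so that $L$ has degree one. We use the cellular flow
$$
F=\sin x\sin y,\qquad Y=\sin x\cos y\,\pa_x-\cos x\sin y\,\pa_y,\qquad\iota_Y\omega=\tfrac1{2\pi}dF .
$$
Following Semmes \cite{Se} and Donaldson \cite{D3}, we build a geodesic by continuing its flow $\Phi_s$ to complex time $\zeta=s+it$.

The equations of motion are $\frac d{d\zeta}(x\pm y)=\sin(x\mp y)$. For real initial data, $|\im(x\pm y)|$ is thus bounded by the solution of $\eta'=\cosh\eta$, $\eta(0)=0$, evaluated at $|t|$. So the flow exists for $|t|<\pi/2$. Define the real-analytic maps
$$
\Psi_t=(x+iy)\circ\Phi_{it}:M\to M .
$$

\begin{lem}\label{lem:diffeo}
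For $|t|<\pi/4$, $\Psi_t$ is an orientation-preserving diffeomorphism.
\end{lem}

\begin{proof}
Along a trajectory with real initial data, $F$ is a real constant. Put $f=|F|$ and $c(\zeta)=\cos x\cos y$. We first show that
\begin{equation}\label{eq:c}
|c(s+it)|\le1-f\cos2t,\qquad|t|\le\pi/4 .
\end{equation}
By continuity and symmetry we may assume $0<f<1$ and $t\ge0$. We have $\dot c=\sin^2y-\sin^2x$, and hence $\dot c^2=(1+f^2-c^2)^2-4f^2$. On the real axis $c$ is nonconstant and $|c|\le1-f$. After a real translation of $\zeta$, therefore,
$$
c=(1-f)\sn((1+f)\zeta),\qquad\text{with modulus }\kappa=\frac{1-f}{1+f}.
$$
Let $K,K'$ be the quarter periods. Gauss's formula gives
$$
K'=\frac\pi{2\operatorname{AGM}(1,\kappa)}\ge\frac\pi{1+\kappa}=\frac{\pi(1+f)}2,
$$
so $b:=(1+f)t\le K'/2$. Thus $B:=-\sn^2(ib)$ lies in $[0,1/\kappa]$. For real $a$, the addition formula reads
$$
|\sn(a+ib)|^2=\frac{\sn^2a+B}{1+\kappa^2B\sn^2a},
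$$
which is nondecreasing in $\sn^2a$. Hence $|c(s+it)|\le R(t):=(1-f)\sn(K+ib)$.

The function $R$ increases from $1-f$ and is at most $(1-f)/\sqrt\kappa\le1$. It satisfies $R'^2=4f^2-(1+f^2-R^2)^2$. Write $1+f^2-R^2=2f\cos\vartheta$, with $\vartheta\ge0$ and $\vartheta(0)=0$. Then $R'=2f\sin\vartheta$ and $\vartheta'=2R\le2$. So $R'\le2f\sin2t$, and integration proves \eqref{eq:c}.

Now linearize the flow. The variations $\xi_\pm=\delta x\pm i\,\delta y$ satisfy $\dot\xi_\pm=c\,\xi_\mp\pm iF\xi_\pm$. Fix $0<t<\pi/4$; negative $t$ is treated in the same way. For $0\le r\le t$ write
$$
\xi_+(it)=p(r)\,\xi_+(i(t-r))+q(r)\,\xi_-(i(t-r)).
$$
Then $p(0)=1$, $q(0)=0$, $p'=-Fp+icq$ and $q'=Fq+icp$, with $c$ evaluated at $i(t-r)$. Hence $(q/p)'=2Fq/p+ic(1-q^2/p^2)$. By \eqref{eq:c} and the inequality $\cos2(t-r)\ge\sin2r$, the function $\theta=\arctan|q/p|$ satisfies almost everywhere
$$
\theta'\le f\sin2\theta+|c|\le1+f(\sin2\theta-\sin2r).
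$$
The function $r$ solves the corresponding equation, so $\theta\le r<\pi/4$. In particular $p$ does not vanish. Since $d\Psi_t=p(t)\,dz+q(t)\,d\bar z$, we get $\Jac\Psi_t=|p|^2-|q|^2>0$. A local diffeomorphism of $M$ homotopic to the identity is a diffeomorphism.
\end{proof}

Define $\vp(0)=0$ and $\dot\vp(t)=-\frac1\pi F\circ\Psi_t^{-1}$. Put $\omega_t=(\Psi_t)_*\omega>0$ and $Y_t=(\Psi_t)_*Y$. Then $\iota_{Y_t}\omega_t=-\frac12d\dot\vp$, so $Y_t=\frac i2(v-\bar v)$, where $v$ is the $(1,0)$-gradient of $\dot\vp$ for $\omega_t$. Because $\pa_t\Psi_t=i\,d\Psi_t(Y)$, the velocity field of $\Psi_t$ is $-\frac12(v+\bar v)$. Cartan's formula gives $\dot\omega_t=i\pa\bar\pa\dot\vp$, so $\omega_t=\omega_{\vp(t)}$. Since $\dot\vp\circ\Psi_t$ is independent of $t$, we also have $\ddot\vp=|\bar\pa\dot\vp|^2$. Thus $\vp$ is a real-analytic geodesic for $|t|<\pi/4$, and $\Psi_t$ is the flow of the field $V$ in \eqref{eq:VY}.

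Given a non-integer $\nu>2$, restrict $\vp$ to $[-t_0,t_0]$, where $t_0=\pi/(2\nu)$. The real flow of $Y$ has growth exponent $1$: indeed $|c|\le1$ on real trajectories, and the origin is a fixed point with eigenvalues $\pm1$. After an affine reparametrization by $[0,1]$ we therefore have $\lambda=2t_0=\pi/\nu$. This reparametrization does not affect $\vp_k$ or $\psi_0$, so we keep the interval $[-t_0,t_0]$.

\begin{lem}\label{lem:rough}
The function $\psi_0(0,\cdot)$ is not in $C^\sigma(M)$ for any $\sigma>\nu$.
\end{lem}

\begin{proof}
Consider the separatrix $z_s=2\arctan e^s$. On it $F=0$ and $c=-\tanh\zeta$. So $\delta x$ is proportional to $1/\cosh\zeta$ and $\delta y$ to $\cosh\zeta$, which gives
$$
\Jac\Psi_t(z_s)=\re\frac{\cosh(s+it)}{\cosh(s-it)}=\frac{1+\cosh2s\cos2t}{\cosh2s+\cos2t}.
$$
Up to a constant, $\ell\circ\Psi_t=-\log\Jac\Psi_t$. Also $\cJ(2\psi_0-\ell)=0$ by Lemma \ref{lem:J}. Hence
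$$
2\psi_0(t,\Psi_tz_s)+\log\Jac\Psi_t(z_s)
$$
is a bounded harmonic function on the strip $|t|<t_0$. Define $s_0>0$ by $\cosh2s_0=1/\cos2t_0$. On both edges this harmonic function equals
$$
\log\cos2t_0+\log\frac{\cosh(s+s_0)\cosh(s-s_0)}{\cosh(s+it_0)\cosh(s-it_0)}.
$$
The Fourier transform of $(\log\cosh s)''$ is $\pi\xi/\sinh(\pi\xi/2)$. Harmonic extension to $t=0$ divides Fourier transforms by $\cosh t_0\xi$. Therefore
$$
2\psi_0(0,z_s)=\log\cos2t_0+\int_\R\frac{\cosh t_0\xi-\cos s_0\xi}{\xi\,\sinh(\pi\xi/2)\,\cosh t_0\xi}\;e^{is\xi}\,d\xi .
$$

Move the contour to $\im\xi=-\nu-\ep$, with $\ep$ small. The poles crossed are simple and lie among the points $-2ij$, $0<2j<\nu$, and $-i\nu$. At $-i\nu$ the numerator equals $-\cosh s_0\nu\ne0$. Since $e^s=\tan(x/2)$ at $z_s=x$, we obtain
$$
\psi_0(0,x)=P(x)+a\,x^\nu+O(x^{\nu+\ep})\qquad(x\downarrow0),
$$
with $P$ a polynomial and $a\ne0$. As $\nu$ is not an integer, Taylor's theorem excludes $C^\sigma$ regularity for $\sigma>\nu$.
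\end{proof}

To finish the proof, suppose that $\vp_k(0,\cdot)$ is bounded in $C^r(M)$ for some $r>\nu+2$. Let $n$ be the number of integers $j\ge0$ with $2j<\nu$. By Vandermonde's determinant there are constants $a_1,\dots,a_n$ with $\sum_pa_p=1$ and $\sum_pa_pp^{-j}=0$ for $1\le j<n$. Put $U_k=\sum_pa_pu_{pk}(0,\cdot)$. By \eqref{eq:C0} and our assumption, for $\sigma<\nu$ close to $\nu$,
$$
\|U_k-\psi_0(0,\cdot)\|_{C^0}\le Ck^{-\sigma/2},\qquad\|U_k\|_{C^r}\le Ck .
$$
For $0<\alpha<r$, interpolation gives $\|U_{2k}-U_k\|_{C^\alpha}\le Ck^{\alpha/r-(1-\alpha/r)\sigma/2}$. Summing over dyadic $k$ shows that $\psi_0(0,\cdot)\in C^\alpha$ for all $\alpha<r\sigma/(\sigma+2)$. This bound exceeds $\nu$ when $\sigma$ is close to $\nu$, which contradicts Lemma \ref{lem:rough}. Theorem \ref{thm:sharp} follows. \qed

\end{document}
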